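\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prob}{Problem}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\title{An invariant classification of polynomial integrals of motion in the Euclidean plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify Killing tensors of every valence in the Euclidean plane up to rigid motions. For non-trivial tensors we determine the algebra of polynomial invariants; in valence three it has six generators and two relations. We then ask which classes are leading terms of first integrals. For algebraic potentials growing faster than $r^2$, and for a wider class, an integral of any degree $n$ containing the $n$-th power of the angular momentum is a polynomial in the energy and one integral of degree at most two. We also find all cubic integrals of all polynomial potentials of degree at least three.
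\end{abstract}

\section{Introduction}

The search for planar Hamiltonian systems with first integrals of degree three or more in the momenta goes back to Drach \cite{Dr}. Many examples are known \cite{FL,Ho,Hi,KR,MT}, and the determining equations are available in every degree \cite{PW}. Complete lists are rare. The one closest to our subject is due to Nakagawa and Yoshida \cite{NY}, and covers homogeneous polynomial potentials with integrals of degree at most four.

The problem can be stated as follows. Let $q=(x,y)$, $p=(p_1,p_2)$ and
\begin{equation}\label{H}
H=\tfrac12(p_1^2+p_2^2)+V(x,y),\qquad J=xp_2-yp_1 .
\end{equation}
One seeks the real potentials $V$ for which $H$ commutes with a function
\begin{equation}\label{F}
F=L+\mbox{terms of lower degree in }p,\qquad L=L^{i_1\dots i_n}(q)\,p_{i_1}\cdots p_{i_n}.
\end{equation}
The leading term $L$ is a Killing tensor of valence $n$. McLenaghan, Smirnov and The \cite{MST} proposed to begin by classifying $L$ under isometries. For $n=3$ they found four functionally independent invariants of the non-trivial tensors and a fifth on a degenerate subspace, and they sorted the tensors according to which invariants vanish. These invariants do not separate the orbits, and they do not tell which orbits occur for some potential.

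In this paper we address both points, in all degrees. We find the algebra of invariants (Theorem \ref{algebra}) and solve the equivalence problem (Theorem \ref{orbits}). Our main result, Theorem \ref{main}, passes from the leading term to the integral itself on the open dense set of tensors in which $J^n$ occurs. Under a hypothesis on $V$ at infinity, which holds for all algebraic potentials growing faster than $r^2$, the existence of such an integral forces separation of variables in elliptic or polar coordinates. No bound on $n$ and no homogeneity of $V$ is assumed. For cubic integrals of polynomial potentials we also treat all the remaining tensors (Theorem \ref{cubic}).

\section{Invariant theory of Killing tensors}

The Killing tensors of valence $n$ on $\R^2$ form a vector space ${\cal K}^n$ on which the isometries act linearly, much as the linear group acts on binary forms in classical invariant theory \cite{GY}. The case $n=2$ is completely understood \cite{MST0,CDM}. Fundamental invariants and covariants of various particular spaces of Killing tensors were computed in \cite{SY,HMST,Hor}. Yue \cite{Yue} obtained the infinitesimal generators of the action for arbitrary valence in the Minkowski plane, and noted that the Euclidean case is similar. To our knowledge, neither the full algebra of invariants nor a complete list of orbits has been given for arbitrary valence.

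We work with the connected group $SE(2)$ of rigid motions, which is the group detected by the infinitesimal method of \cite{MST}. Reflections are discussed in Remark \ref{refl}.

\section{Polynomial integrals of motion}

Let $F_k$ be the part of $F$ of degree $k$ in the momenta, with $F_k=0$ for $k<0$ and $k>n$. The condition $\{H,F\}=0$ reads
\begin{equation}\label{rec}
(p\cdot\p_q)F_k=\nabla V\cdot\p_pF_{k+2},\qquad -1\le k\le n .
\end{equation}
The even and odd parts of $F$ are therefore integrals separately. The case $k=n$ is the Killing equation for $L=F_n$. Its solutions are the forms of degree $n$ in the algebraically independent quantities $J,p_1,p_2$ \cite{Th,PW}.

\begin{defi}
A Killing tensor is \emph{trivial} if it is divisible by $|p|^2$. The quotient of ${\cal K}^n$ by the trivial tensors is denoted by $\Sigma_n$.
\end{defi}

For $n=3$ this is the notion used in \cite{MST}. Put $z=x+iy$ and $\zeta=(p_2+ip_1)/2$, so that $J=z\zeta+\bar z\bar\zeta$ and $|p|^2=4\zeta\bar\zeta$. Modulo trivial tensors, $L$ can be written uniquely as
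\[
L\equiv b_0J^n+\sum_{k=1}^n\binom nk J^{n-k}\bigl(b_k\zeta^k+\bar b_k\bar\zeta^k\bigr),\qquad b_0\in\R,\ b_k\in\C .
\]
Thus $\Sigma_n$ is identified with the space of polynomials
\begin{equation}\label{P}
P(z)=L\big|_{p_1=-i,\ p_2=1}=\sum_{k=0}^n\binom nk b_kz^{n-k},\qquad b_0\in\R .
\end{equation}
This is the holomorphic coefficient of a polynomial integral used by Birkhoff and Kolokol'tsov \cite{Bi,Ko}. The motion $z\mapsto e^{i\alpha}z+z_0$ sends $\zeta$ to $e^{-i\alpha}\zeta$, and so acts by
\begin{equation}\label{act}
P(z)\longmapsto e^{-in\alpha}P(e^{i\alpha}z+z_0).
\end{equation}
In particular $b_0$, the coefficient of $J^n$, is an invariant.

\section{Isometry group invariants in arbitrary valence}

\begin{prob}
Describe the algebra ${\cal I}_n$ of all real polynomial functions on $\Sigma_n$ that are invariant under $SE(2)$.
\end{prob}

Let ${\cal A}=\C[b_0,\dots,b_n]$ and $\bar{\cal A}=\C[b_0,\bar b_1,\dots,\bar b_n]$. The complex polynomial functions on $\Sigma_n$ form the ring ${\cal A}\otimes\bar{\cal A}$. Here and below, tensor products are taken over $\C[b_0]$. By (\ref{act}), the translations are generated by $D+\bar D$ and $i(D-\bar D)$, where
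\[
D=\sum_{k=1}^n k\,b_{k-1}\frac{\p}{\p b_k}.
\]
The kernel ${\cal S}$ of $D$ in ${\cal A}$ is the classical algebra of seminvariants of a binary form of order $n$. It is isomorphic to the algebra of covariants, and is finitely generated by Gordan's theorem \cite{GY}. Write ${\cal S}=\bigoplus_w{\cal S}_w$, where $b_k$ has weight $k$.

Both $D$ and $\bar D$ are linear over the principal ideal domain $\C[b_0]$. The modules $\bar{\cal A}$ and ${\cal S}$ are free over it, so tensoring with either of them preserves kernels. Hence the kernel of $D$ in ${\cal A}\otimes\bar{\cal A}$ is ${\cal S}\otimes\bar{\cal A}$, and the kernel of $\bar D$ in the latter is ${\cal S}\otimes\bar{\cal S}$. A rotation multiplies ${\cal S}_w\otimes\bar{\cal S}_{w'}$ by $e^{i(w'-w)\alpha}$. We conclude that
\begin{equation}\label{segre}
{\cal I}_n+i\,{\cal I}_n=\bigoplus_{w\ge0}{\cal S}_w\otimes\bar{\cal S}_w .
\end{equation}
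This is the ring of invariants of a circle acting on a finitely generated algebra, so it is finitely generated.

Now let $n=3$. Classically \cite{GY}, ${\cal S}$ is generated by $b_0$ and
\begin{gather*}
h=b_0b_2-b_1^2,\qquad t=b_0^2b_3-3b_0b_1b_2+2b_1^3,\\
\Delta=b_0^2b_3^2-6b_0b_1b_2b_3+4b_0b_2^3+4b_1^3b_3-3b_1^2b_2^2 ,
\end{gather*}
of weights $2,3,6$, with the single relation $t^2+4h^3=b_0^2\Delta$. Set
\[
A=|h|^2,\qquad B=|t|^2,\qquad C=|\Delta|^2,\qquad M=M_1+iM_2=h^3\bar\Delta .
\]
These satisfy
\begin{equation}\label{rel}
M_1^2+M_2^2=A^3C,\qquad B^2=b_0^4C-8b_0^2M_1+16A^3 .
\end{equation}
By (\ref{segre}), the invariants have the linear basis
\[
b_0^l\,h^it^\epsilon\Delta^j\,\bar h^{i'}\bar t^{\epsilon'}\bar\Delta^{j'},\qquad
\epsilon,\epsilon'\in\{0,1\},\quad 2i+3\epsilon+6j=2i'+3\epsilon'+6j' .
\]
The last condition gives $\epsilon=\epsilon'$ and $i-i'=3(j'-j)$. The basis therefore consists of the products of $b_0^lA^iB^\epsilon C^j$ with a power of either $M$ or $\bar M$. The relations (\ref{rel}) reduce every polynomial in $b_0,A,B,C,M,\bar M$ to a combination of these products, so there are no further relations. We have obtained the following result.

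\begin{theo}\label{algebra}
For every $n$ the algebra ${\cal I}_n$ is finitely generated and is given by (\ref{segre}). The algebra ${\cal I}_3$ is generated by $b_0,A,B,C,M_1,M_2$, of degrees $1,4,6,8,10,10$, and (\ref{rel}) generates all relations among them.
\end{theo}

\begin{rem}\label{compare}
In the parameters of \cite{MST}, formula (\ref{P}) gives
\[
b_0=-\gamma,\quad b_1=\beta_2-i\beta_1,\quad b_2=\alpha_1+\alpha_3+i\alpha_2,\quad b_3=a_4-3a_2+i(a_1-3a_3).
\]
Then $h=-\tilde I_2-i\tilde I_1$ and $t=-\tilde I_4+i\tilde I_3$, and the invariants found there are
\[
I_1=4A^3-b_0^2M_1,\quad I_2=A,\quad I_3=B,\quad I_4=-b_0,\quad I_*=|b_2|^2 .
\]
The two polynomials $z^3+3z+e^{\pm i\pi/4}$ have the same $I_1,\dots,I_4$. They are inequivalent, since $M_2=\mp1$.
\end{rem}

\section{The orbits in $\Sigma_n$ and ${\cal K}^n$}

To solve the equivalence problem we first fix the origin.

Let $P\in\Sigma_n$ have degree $m$. If $m\ge1$, there is a unique origin for which the coefficient of $z^{m-1}$ vanishes, namely the centroid of the roots. If $P$ is constant, translations do not change it.

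For a non-zero tensor in the full space ${\cal K}^n$, write
\[
L=J^mL_m(p)+J^{m-1}L_{m-1}(p)+\cdots,\qquad L_m\ne0 .
\]
A translation replaces $J$ by $J+\ell(p)$, where $\ell$ is an arbitrary linear form. It fixes $m$ and $L_m$, and adds $m\ell L_m$ to $L_{m-1}$. The map $\ell\mapsto\ell L_m$ is injective. So for $m\ge1$ there is a unique origin for which $L_{m-1}$ is orthogonal to all the forms $\ell L_m$ in $L^2(\{|p|=1\})$. For $m=0$ translations act trivially.

In both cases we call the resulting expression the \emph{centred form}. The centring conditions are preserved by rotations. Two elements are therefore equivalent exactly when their centred forms differ by a rotation.

Let $u_i$ denote the coefficients of the centred form. For $\Sigma_n$ these are the $b_k$, with weights $k$. For ${\cal K}^n$ they are the coefficients of $J^a\zeta^b\bar\zeta^c$ with $b\ge c$, with weights $b-c$. A rotation multiplies a coefficient $u_i$ of weight $k_i$ by $e^{-ik_i\alpha}$. It therefore preserves the quantities
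\begin{equation}\label{sep}
u_i\quad(k_i=0),\qquad u_i^{k_j/g}\,\bar u_j^{k_i/g}\quad\bigl(k_i,k_j>0,\ g=\gcd(k_i,k_j)\bigr).
\end{equation}

Conversely, suppose that $(u_i)$ and $(u_i')$ give the same values in (\ref{sep}). Taking $i=j$ shows that $|u_i|=|u_i'|$. For the non-zero coefficients of positive weight, the ratios $\rho_i=u_i'/u_i$ satisfy $\rho_i^{k_j/g}=\rho_j^{k_i/g}$.

The integer relations among the $k_i$ are generated by the two-term relations $(k_j/g)k_i-(k_i/g)k_j=0$. Indeed, after localizing at a prime some $k_i$ divides all the others, and the two-term relations involving that $k_i$ form a basis. Hence $k_i\mapsto\rho_i$ extends to a character of a subgroup of $\Z$, and $\rho_i=e^{-ik_i\alpha}$ for some $\alpha$. This proves the following.

\begin{theo}\label{orbits}
For every $n$, two elements of $\Sigma_n$, or two elements of ${\cal K}^n$, are related by a rigid motion if and only if their centred forms have the same invariants (\ref{sep}).
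\end{theo}

Table \ref{tab} displays the result for $\Sigma_3$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}\hline
$\deg P$ & Centred form & Complete invariants & Parameters\\ \hline
3 & $b_0z^3+3b_2z+b_3$ & $b_0,\ |b_2|,\ |b_3|,\ b_2^3\bar b_3^2$ & 4\\
2 & $3b_1z^2+b_3$ & $|b_1|,\ b_1^3\bar b_3$ & 3\\
1 & $3b_2z$ & $|b_2|$ & 1\\
0 & $b_3$ & $|b_3|$ & 1\\ \hline
\end{tabular}
\caption{Orbits of non-trivial Killing tensors of valence three}\label{tab}
\end{table}

\begin{rem}
The generators of ${\cal I}_3$ separate all orbits in the first two rows. In the first row $h=b_0b_2$, $t=b_0^2b_3$ and $h^3\bar t^2=b_0^2M-4A^3$. In the second, $A=|b_1|^4$ and $M=-4|b_1|^6b_1^3\bar b_3$, whereas $I_1,\dots,I_4$ depend on $|b_1|$ alone. In particular, the finitely many classes of \cite{MST} are unions of orbits and not single orbits.
\end{rem}

\begin{rem}\label{refl}
The reflection $y\mapsto-y$ acts by $(J,\zeta)\mapsto(-J,-\bar\zeta)$, that is, by $u_i\mapsto(-1)^n\bar u_i$. Equivalence under all isometries is decided by applying Theorem \ref{orbits} to a tensor and to its mirror image.
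\end{rem}

\section{Integrals of motion with $b_0\ne0$}\label{rigid}

We now determine which orbits with $b_0\ne0$ are leading terms of integrals, and for which potentials. Let $(r,\theta)$ be polar coordinates, with conjugate momenta $(p_r,J)$. Let $\Omega=\{r>r_0,\ |\theta-\theta_0|<\varepsilon\}$ be a sector, which we shrink whenever convenient. All integrals in this section are defined over $\Omega$.

\begin{defi}
A non-constant potential is \emph{tame of order $d$} if, after subtraction of a constant,
\[
V=r^d\,W(r^{-1/N},\theta)\quad\mbox{on }\Omega .
\]
Here $N$ is a positive integer, $Nd\in\Z$, the function $W$ is analytic near $(0,\theta_0)$, and the leading term $r^dv(\theta)=r^dW(0,\theta)$ is not constant.
\end{defi}

A polynomial of degree $d\ge1$ is tame of order $d$. By Puiseux's theorem with $\theta$ as a parameter, every non-constant real algebraic function on a sector is tame on a subsector. The exceptional orders will be
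\[
{\cal E}=\{2,\tfrac23,\tfrac25,\tfrac27,\dots\}\cup\{-1,-\tfrac12,-\tfrac13,\dots\}.
\]

Let $V$ be tame of order $d>-2$, and let $F$ be an integral of degree $n\ge1$ with $b_0\ne0$. We keep only the part of $F$ with the parity of $n$, square it if $n$ is odd, and rescale. We may thus assume that $F$ is even, $n=2k$ and $b_0=1$.

Let ${\cal R}$ be the ring of formal series $\sum_{e\le e_0}r^ea_e$ with $e\in N^{-1}\Z$, where each $a_e$ is a polynomial in $\log r$ with coefficients analytic in $\theta$. Call a series \emph{convergent} if it is the expansion of a finite sum of functions $r^e(\log r)^lW(r^{-1/N},\theta)$ with $W$ analytic near $(0,\theta_0)$. Such a sum is determined by its expansion.

\begin{lem}\label{exp}
The coefficients of any polynomial integral are convergent elements of ${\cal R}$. If $V$ is a polynomial, they are polynomials.
\end{lem}

\begin{proof}
No non-zero Killing tensor of valence $j$ is homogeneous of degree $j+1$ in $q$. Hence the linear map sending the derivatives of order $j+1$ of the coefficients of $F_j$ to the derivatives of order $j$ of the coefficients of $(p\cdot\p_q)F_j$ is injective. By (\ref{rec}), the former are therefore linear combinations of derivatives of the coefficients of $\nabla V\cdot\p_pF_{j+2}$.

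A function whose first derivatives are convergent is itself convergent, as one sees by integrating termwise in $r$ from a fixed arc. The same holds with ``polynomial'' in place of ``convergent''. Descending induction on $j$ completes the proof.
\end{proof}

\begin{lem}\label{radial}
The leading term of $V$ is $cr^d$, with $c$ a non-zero constant and $d\ne0$.
\end{lem}

\begin{proof}
In this proof, give $r$ and $J$ degree one, and $p_r,\theta,\log r$ degree zero. Let $G$ be the component of $F_{n-2}$ of degree $n+d$. The component of degree $n+d-1$ of the equation (\ref{rec}) for $F_{n-2}$ is
\[
\bigl(p_r\p_r+Jr^{-2}\p_\theta+J^2r^{-3}\p_{p_r}\bigr)G=nJ^{n-1}r^dv'(\theta).
\]
Suppose that $G\ne0$, and let $J^ip_r^{n-2-i}r^{n+d-i}a(\theta,\log r)$ be its term with the lowest power of $J$. Since $i\le n-2$, the coefficient of $J^i$ in the equation gives $\p_r(r^{n+d-i}a)=0$. This is impossible, because $n+d-i\ge d+2>0$. So $G=0$ and $v'=0$. Finally $d\neq0$, since $r^dv$ is not constant.
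\end{proof}

From now on we grade ${\cal R}[p_r,J]$ by the \emph{weights}
\[
\mathrm{wt}\,r=1,\qquad \mathrm{wt}\,p_r=d/2,\qquad \mathrm{wt}\,J=1+d/2,\qquad \mathrm{wt}\,\theta=\mathrm{wt}\log r=0 .
\]
All weights lie in the discrete set $(2N)^{-1}\Z$. The \emph{top} of an element is its component of highest weight, and the weight of an element is that of its top. The word ``degree'' refers to the momenta. Passing to the top is a standard device \cite{Hi}; our task is to control all the lower components as well.

The top of $H$ is $H_0=\frac12(p_r^2+J^2r^{-2})+cr^d$. The derivative $X$ along the flow of $H$ has top
\[
X_0=Y+Jr^{-2}\p_\theta+J^2r^{-3}\p_{p_r},\qquad Y=p_r\p_r-cd\,r^{d-1}\p_{p_r},
\]
which shifts weights by $d/2-1$. Assume from now on that $d\notin{\cal E}$. The key step is the following division property.

\begin{lem}\label{div}
Let $G$ be homogeneous, and let $X_0G$ be divisible by $J^m$, $m\ge1$. Then
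\[
G=\Psi(J,H_0)+J^{m-1}G' ,
\]
where $\Psi$ is a polynomial with constant coefficients. The term $J^{m-1}G'$ and each monomial of $\Psi$ have the weight of $G$ and degree at most $\deg G$, and they are even if $G$ is even. In particular, $X_0G=0$ implies $G=\Psi(J,H_0)$.
\end{lem}

\begin{proof}
There is nothing to prove for $m=1$. Since $X_0J=0$, it suffices to treat $m=2$ and iterate. Writing $G=G_0+JG_1+\cdots$, we have
\begin{equation}\label{two}
YG_0=0,\qquad YG_1=-r^{-2}\p_\theta G_0 .
\end{equation}
Put $E=\frac12p_r^2+cr^d$. Every polynomial in $p_r$ is uniquely of the form $Q+p_rR$, with $Q$ and $R$ polynomials in $E$. With $\p_r$ taken at fixed $E$,
\[
Y(Q+p_rR)=p_r\p_rQ+{\cal D}R,\qquad {\cal D}=2(E-cr^d)\p_r-cd\,r^{d-1}.
\]
The operator ${\cal D}$ is injective. Indeed, if $(E-cr^d)^s$ is the highest power of $E-cr^d$ dividing $R$, then ${\cal D}R\equiv-(2s+1)cd\,r^{d-1}R$ modulo the next power.

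The first equation in (\ref{two}) therefore gives $G_0=f(\theta,E)$. If $p_rR$ is the odd part of $G_1$, the second gives
\[
{\cal D}R=-r^{-2}f_\theta .
\]
Suppose that $f_\theta\ne0$ at some value of $\theta$, and fix this value. Then $R$ is a finite sum of terms $r^e(\log r)^l$ multiplied by polynomials in $E$. If logarithms occurred, ${\cal D}$ would annihilate the coefficient of their highest power. So none occur.

Since ${\cal D}$ respects the classes of exponents modulo $d$, we may discard irrelevant terms and assume that
\[
R=\sum_{j=j_1}^{j_2}R_j(E)\,r^{jd-1},\qquad R_{j_1}R_{j_2}\ne0 .
\]
Now
\[
{\cal D}\,r^{jd-1}=2(jd-1)E\,r^{jd-2}-c\bigl((2j+1)d-2\bigr)r^{(j+1)d-2}.
\]
The extreme powers $r^{j_1d-2}$ and $r^{(j_2+1)d-2}$ in ${\cal D}R$ cannot cancel against other terms. Consequently
\[
\bigl(j_1=0\ \mbox{ or }\ j_1d=1\bigr)\qquad\mbox{and}\qquad\bigl(j_2=-1\ \mbox{ or }\ (2j_2+1)d=2\bigr).
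\]
The two first alternatives together contradict $j_1\le j_2$. The two second alternatives together would give $2j_1=2j_2+1$. The remaining combinations give $d=2/(2j_2+1)$ with $j_2\ge0$, or $d=1/j_1$ with $j_1\le-1$. In both cases $d\in{\cal E}$, which is excluded.

Hence $f=f(E)$, and $G-f(H_0)$ is divisible by $J$. The claims about weight, degree and parity follow because $f(E)=G|_{J=0}$. For the last assertion take $m>\deg G+1$.
\end{proof}

We use this lemma to construct a quadratic integral from $F$, one weight at a time. Call $K=K_2+U$ \emph{admissible} if $K_2\in{\cal K}^2$, $U\in{\cal R}$, and the top of $K$ is $J^2$. For example, $J^2$ is admissible. For admissible $K$, the element $XK$ is a linear form in the momenta. If it is not zero, we write
\[
\mathrm{wt}\,XK=(d+2-\delta)+(d/2-1)
\]
and call $\delta$ the \emph{defect} of $K$. It is positive because $X_0J^2=0$.

\begin{lem}\label{step}
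If $K$ is admissible with defect $\delta$, there is an admissible $K'$ such that $K'-K$ is homogeneous of weight $d+2-\delta$, and either $XK'=0$ or $K'$ has a larger defect.
\end{lem}

\begin{proof}
Let $ap_r+bJ$ be the top of $XK$. Subtract from $K$ a homogeneous $u\in{\cal R}$ with $\p_ru=a$. The component of $XK$ of the same weight now has the form $wJ$ with $w\in{\cal R}$. If $w=0$ we are done, so assume that $w\ne0$.

Consider the elements
\[
G=F-\Phi(K,H),\qquad \Phi=K^k+\sum_{i+j\le k,\ i<k}c_{ij}K^iH^j,\qquad c_{ij}\in\R .
\]
The monomial $K^iH^j$ has weight $i(d+2)+jd$. As $d+2>0$, the term $K^k$ has strictly the largest weight in $\Phi$, and the top of $\p\Phi/\p K$ is $kJ^{n-2}$. Since $XF=XH=0$, the top of $XG$ is $-kJ^{n-1}w$. Its weight is $\omega+(d/2-1)$, where $\omega=k(d+2)-\delta$.

Suppose that $\mathrm{wt}\,G>\omega$. Then $X_0$ annihilates the top of $G$. By Lemma \ref{div}, this top is a combination of monomials $J^{2i}H_0^j$ with $i+j\le k$. The monomial $J^n$ does not occur. It is the only one of its weight, and the part of $G$ of degree $n$ is a Killing tensor with $b_0=0$, which has smaller weight. So we can lower the weight of $G$ by changing the $c_{ij}$. After finitely many such changes, $\mathrm{wt}\,G\le\omega$.

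The component $G_*$ of $G$ of weight $\omega$ then satisfies $X_0G_*=-kJ^{n-1}w$. Lemma \ref{div} with $m=n-1$ gives
\[
G_*=\Psi(J,H_0)+J^{n-2}G',\qquad X_0G'=-kwJ .
\]
Here $G'$ is even, of degree at most two and of weight $d+2-\delta$. The cubic part of the last equation says that the quadratic part of $G'$ is a Killing tensor. Hence $K'=K+G'/k$ is admissible, and the term $wJ$ cancels in $XK'$.
\end{proof}

Apply Lemma \ref{step} repeatedly, starting from $J^2$. Either the process stops, or the weights of the corrections tend to $-\infty$. A non-zero element of ${\cal K}^2$ has weight at least $d$, so $K_2$ changes only finitely often. In the limit we obtain an admissible $K=K_2+U$ with $XK=0$, that is,
\begin{equation}\label{BD}
dU=2K_2\,dV
\end{equation}
as formal series. The one-form $K_2\,dV$ is convergent and formally closed, so it is closed. Its primitive is convergent and differs from $U/2$ by a constant. Thus $K$ is an actual quadratic integral with top $J^2$.

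Next let $F'$ be any even polynomial integral. By Lemmas \ref{exp} and \ref{div}, its top is a combination of monomials $J^{2i}H_0^j$ of degree at most $\deg F'$. Subtracting the corresponding monomials $K^iH^j$ lowers the weight without raising the degree. Only finitely many such monomials exist, so the process ends with zero. Hence $F'\in\R[H,K]$.

Finally, suppose that there is an odd integral $F'\ne0$. Then $F'^2=\Phi(K,H)$ for a non-zero polynomial $\Phi$. Setting $p=0$ gives $\Phi(U,V)=0$, so $U$ is locally a function of $V$. By (\ref{BD}), the vector $\nu=\nabla V/|\nabla V|$ is an eigenvector of $K_2$, and its eigenvalue $\sigma$ is a function of $V$. The Killing equation gives $\nu(\sigma)=(\nabla_\nu K_2)(\nu,\nu)=0$, so $\sigma$ is constant.

The Killing tensor $K_2-\sigma|p|^2$ thus has rank one, and locally equals $\pm\Lambda^2$ with $\Lambda$ linear in the momenta. The vector field $\Lambda$ is Killing because its square is. Comparing coefficients of $J^2$, we may take $\Lambda=J+\ell(p)$. Since $\nabla V$ lies in the kernel of $K_2-\sigma|p|^2$, the field $\Lambda$ preserves $V$. So $\Lambda$ is an integral, namely the angular momentum about some point. Its top is $J$, and the subtraction argument above shows that every integral lies in $\R[H,\Lambda]$.

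A rigid motion and the addition of a multiple of $H$ bring $K_2$ to the form $J^2+\kappa p_1^2$ with $\kappa\ge0$. By the Bertrand--Darboux theorem \cite{Hi,MST0}, such an integral exists exactly when $V$ separates in elliptic ($\kappa>0$) or polar ($\kappa=0$) coordinates. We have arrived at our main result.

\begin{theo}\label{main}
Let $V$ be tame of order $d>-2$, with $d\notin{\cal E}$. Then (\ref{H}) has a polynomial integral of some degree $n\ge1$ with $b_0\ne0$ if and only if $V$ separates in elliptic or polar coordinates. In that case, in suitable Cartesian coordinates, one of the following holds.
\begin{enumerate}
\item[(i)] $V$ is central, and the algebra of polynomial integrals is $\R[H,J]$.
\item[(ii)] There is an integral $K=J^2+\kappa p_1^2+U$ with $\kappa\ge0$, and the algebra of polynomial integrals is $\R[H,K]$.
\end{enumerate}
\end{theo}

\begin{coro}
For $n\ge2$ the orbits in $\Sigma_n$ with $b_0\ne0$ depend on $2n-2$ parameters. Those which occur for the potentials of Theorem \ref{main} are exactly
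\[
P=b_0z^n\quad(n\mbox{ odd}),\qquad P=b_0(z^2-\kappa)^{n/2}\quad(n\mbox{ even},\ \kappa\ge0).
\]
For $n=3$ they are the orbits with $I_4\ne0$ and $I_2=I_3=0$.
\end{coro}

\begin{proof}
Necessity follows from the theorem and (\ref{P}). The listed orbits are realized by the powers of $J$ for $V=r^4$, and by the powers of $K=J^2+\kappa p_1^2+2\kappa x^2(r^2-\kappa)$ for $V=r^4-\kappa x^2$. The last statement follows from Remark \ref{compare} and Table \ref{tab}.
\end{proof}

\begin{coro}
A non-constant polynomial potential has a polynomial integral of positive degree with $b_0\ne0$ if and only if it separates in elliptic or polar coordinates.
\end{coro}

\begin{proof}
The only positive integer in ${\cal E}$ is $2$. For $d=2$, Lemma \ref{radial}, which does not use $d\notin{\cal E}$, shows that $V$ is an isotropic oscillator.
\end{proof}

\section{Cubic integrals of polynomial potentials}

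For $n=3$ and polynomial $V$ we can remove the assumption $b_0\ne0$. Let $V$ be a real polynomial of degree $d\ge3$, and let $F=L+{\bf B}\cdot p$ be a cubic integral. The equations (\ref{rec}) become
\begin{equation}\label{cub}
(p\cdot\p_q)({\bf B}\cdot p)=\nabla V\cdot\p_pL,\qquad {\bf B}\cdot\nabla V=0 .
\end{equation}
In this section ``degree'' and ``leading form'' refer to $q$. Let $m$ be the degree of $L$. By Lemma \ref{exp}, ${\bf B}=(B_1,B_2)$ is a polynomial. Its degree is at most $d+m$, since any higher homogeneous part would be a Killing vector of degree greater than one.

The leading forms $V^*$ and $L^*$, together with the part ${\bf B}^*$ of degree $d+m$, again solve (\ref{cub}). Nakagawa and Yoshida \cite[Table 1]{NY} found all such homogeneous solutions for $d\ge3$. Up to a rotation and a constant factor in the integral, they are:
\begin{enumerate}
\item[(a)] $V^*=cr^d$, \ $L^*=J^3$, \ ${\bf B}^*=0$;
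\item[(b)] $V^*=cr^d$, \ $L^*=J|p|^2$, \ ${\bf B}^*=2V^*(-y,x)$;
\item[(c)] $V^*=cx^d$, \ $L^*=p_2(\lambda p_1^2+\mu p_2^2)$, \ ${\bf B}^*=(0,2\lambda V^*)$.
\end{enumerate}
It remains to control the lower-order terms of $V$. In case (a), $V$ is central by Theorem \ref{main}.

For the other cases we use a reduction due to Holt \cite{Ho}. Put $\nabla^\perp=(-\p_y,\p_x)$. By (\ref{cub}), ${\bf B}=\varphi\nabla^\perp V$ with $\varphi$ rational. Applying $\Delta_p^2$ to the Killing equation shows that the vector field $\frac12\p_p\Delta_pL$ is divergence free. It therefore equals $-\nabla^\perp Z$ for a polynomial $Z$. Applying $\frac12\Delta_p$ to the first equation in (\ref{cub}) gives
\[
\nabla^\perp(\varphi-Z)\cdot\nabla V=0 .
\]
So $V$ and $\varphi-Z$ are algebraically dependent. A subfield of $\R(x,y)$ of transcendence degree one over $\R$ that contains a non-constant polynomial is generated by a polynomial \cite[\S1.2]{Sc}. Hence $V$ and $\varphi-Z$ are rational functions of a single polynomial $W$. If $\varphi-Z$ has positive degree, its leading form is a multiple of a power of the leading form of $W$.

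In case (b), the leading forms of $\varphi$ and $Z$ are $2r^2/d$ and $-2r^2$. Thus $W$ is quadratic with leading form proportional to $r^2$, and $V$ is central.

In case (c) we have $L=L^*$, and we may take $Z=-(\lambda+3\mu)x$. If $\lambda=0$, then $\varphi$ has degree at most zero and $\varphi-Z$ has leading form $3\mu x$. So $W$ is an affine function of $x$, and $V=V(x)$.

If $\lambda\ne0$, suppose that $V_y$ is non-zero, with leading form $w$. From $B_1V_x=-B_2V_y$, the leading form of $B_1$ is $-(2\lambda/d)xw$. The coefficient of $p_1^2$ in (\ref{cub}) reads $\p_xB_1=\lambda V_y$, and so
\[
-\tfrac2d\,\p_x(xw)=w .
\]
This is impossible, because $w\mapsto\p_x(xw)$ multiplies each monomial by a positive number. Again $V=V(x)$.

In case (c), $F-p_2\bigl(2\lambda H+(\mu-\lambda)p_2^2\bigr)$ is now an integral linear in the momenta, hence a multiple of $p_2$. In cases (a) and (b), $F$ is described by Theorem \ref{main}(i). We summarize as follows.

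\begin{theo}\label{cubic}
A real polynomial potential of degree at least three has an integral cubic in the momenta if and only if it is central or depends on a single Cartesian coordinate. Its odd cubic integrals are then of the form $\Lambda(c_1\Lambda^2+c_2H+c_3)$, where $\Lambda$ is the conserved angular or linear momentum.
\end{theo}

The bound on the degree is sharp, since $V=x^2+9y^2$ has a cubic integral and no linear one \cite{FL}.

\section{The Holt, Fokas--Lagerstr\"om and Drach potentials}

The cubic integrals of Holt \cite{Ho} and Fokas--Lagerstr\"om \cite{FL} have the leading terms
\[
L_H=2p_1^3+3p_1p_2^2,\qquad L_{FL}=(p_1^2-p_2^2)J .
\]
By (\ref{P}), $P_H=-i$ and $P_{FL}=-2z$. These lie in the last two rows of Table \ref{tab}, and each spans its row up to rotation and scaling. In ${\cal K}^3$ the classification is finer. For instance,
\[
L_H=\tfrac94\,p_1|p|^2-\tfrac14\,(p_1^3-3p_1p_2^2)
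\]
has a non-zero coefficient of weight one. So it is not equivalent to any multiple of $p_1^3-3p_1p_2^2$, although both tensors have constant $P$.

The two potentials, $\frac34y^{4/3}+(x^2+\delta)y^{-2/3}$ and $(x^2-y^2)^{-2/3}$, are tame of orders $\frac43$ and $-\frac43$. Neither order lies in ${\cal E}$, and both potentials have odd integrals without being central. Thus alternatives (i) and (ii) of Theorem \ref{main} do not extend to systems whose integral has $b_0=0$.

Some restriction on the order is also necessary. The exponents $2$ and $-1$ of Bertrand's theorem are true exceptions:
\begin{align*}
V&=\tfrac12r^2, & F&=J^3+J(p_1^2+x^2), & P&=z^3-z,\\
V&=-1/r, & F&=J^3+J(Jp_2-x/r), & P&=z^3+z^2 .
\end{align*}
At $d=-2$, the three-body Calogero potential $1/(r\sin3\theta)^2$ separates in polar coordinates, is not central, and has a cubic integral \cite{Hi}. It satisfies neither (i) nor (ii). At $d=-3$, a real form of one of Drach's systems \cite{Dr},
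\[
V=r^{-3}e^{\sqrt3\,\theta},\qquad F=J^3+\tfrac{3\sqrt3}{4}\,e^{\sqrt3\,\theta}\bigl(p_r+\sqrt3\,J/r\bigr),
\]
is a non-central potential with leading term $J^3$.

\section{Concluding remarks}

The invariant problem posed in \cite{MST} for non-trivial Killing tensors of valence three has been solved here in every valence, together with the equivalence problem for all Killing tensors of the Euclidean plane. On the open set $b_0\ne0$, and for tame potentials of non-exceptional order $d>-2$, the classification extends from leading terms to the integrals and potentials themselves. Only a one- or two-parameter family of orbits occurs, whatever the degree.

We have not decided whether the orders in ${\cal E}$ other than $2$ and $-1$ are true exceptions. Nor do we classify the potentials of order $d\le-2$, or the integrals with $b_0=0$ beyond Theorem \ref{cubic}. The construction in Section \ref{rigid} depends on the model $H_0$ mainly through Lemma \ref{div}. An analogue of that lemma for homogeneous potentials separable in parabolic coordinates would be a natural first step towards the remaining orbits.

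\end{document}
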